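\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Elliptic arrangements with arbitrary weights]
{Twisted cohomology of an elliptic arrangement with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

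\begin{abstract}
For an arrangement of hyperplanes in a power $E^k$ of an elliptic curve and any local system of finite rank on $E^k$, over any field, we express the twisted Betti numbers of the complement through the Betti numbers of the strata with unipotent coefficients. In rank one these are ordinary Betti numbers. For complex local systems of rank one we represent all cohomology classes by explicit theta forms. This removes the convenience assumption from a theorem of Levin and Varchenko.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the complement to an arrangement of elliptic hyperplanes in $E^k$, and let $\LL$ be a rank one local system on $E^k$. Levin and Varchenko \cite{LV} treated the case in which $\LL$ is \emph{convenient}, that is, its line bundle is holomorphically nontrivial on every edge of positive dimension. Then $H^*(M;\LL)$ lives in degree $k$, it is the sum of the Orlik--Solomon spaces of the vertices, and it is represented by logarithmic theta forms.

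In this paper we make no assumption on $\LL$. Call an edge $X$ \emph{resonant} if the local system $\LL|_X$ is trivial. Let $r(X)$ be the codimension of $X$, let $m(X)$ be the dimension of its Orlik--Solomon space, and let $X^\circ$ be its open stratum. Write $P$ for the Poincar\'e polynomial in a variable $q$. We prove that, over any field,
\begin{equation}\label{intro}
P(M;\LL)=\sum_{X\ \mathrm{resonant}} m(X)\,q^{r(X)}\,Q_X,
\qquad
Q_X=\sum_{Y\subseteq X}(-q)^{r(Y)-r(X)}P(Y^\circ).
\end{equation}
The polynomials $Q_X$ do not depend on $\LL$. The vertices contribute the answer of \cite{LV}. Theorem \ref{main} gives the formula for local systems of any finite rank. If the arrangement has a vertex and $d$ is the largest dimension of a resonant edge, then $H^\ell(M;\LL)\ne0$ exactly for $k-d\le \ell\le k$. In characteristic zero, $Q_X$ depends only on the directions of $X$ and of the hyperplanes, and the cohomology is a direct sum of universal pieces with explicit multiplicities (Theorem \ref{linear}).

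The forms of \cite{LV} have poles at weights which are not convenient. We regularize them by a Gaussian mean over the weights. For every complex $\LL$ this gives a finite complex of explicit forms computing $H^*(M;\LL)$. The forms can be taken holomorphic if the arrangement has a vertex (Theorem \ref{forms}).

Denham, Suciu and Yuzvinsky \cite{DSY1} and Denham and Suciu \cite{DS} found further sufficient conditions for the cohomology to be concentrated in degree $k$. That nonvanishing propagates upwards to degree $k$ was proved in \cite{DSY2}. For constant rational coefficients, a finite complex computing the cohomology is due to Bibby \cite{Bi} and Dupont \cite{Du}; see also \cite{BR}. The complex $\KK$ of Section \ref{sec forms} is its twisted version, and what we add there is the map to differential forms. The idea of using Laurent coefficients in the weights as differential forms comes from the work of Brown and Levin \cite{BL} on configuration spaces.

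The result has two limits. First, \eqref{intro} reduces twisted Betti numbers to untwisted ones, for which we have no closed formula in general. They cannot be avoided: if $M=M_1\times(E-\{0\})$ and $\LL$ is nontrivial and comes from the last factor, then $P(M;\LL)=qP(M_1)$. Second, as in \cite{LV}, our local systems have no monodromy around the hyperplanes. An example with such monodromy is studied in \cite{Go}. Section \ref{ramified} shows that our vanishing criterion fails in that setting.

Section \ref{sec discr} states the answer for the discriminantal arrangement. In Section \ref{sec trans} we construct the forms for transversal hyperplanes. Sections \ref{sec forms} and \ref{sec main} treat an arbitrary arrangement. The proofs in Section \ref{sec main} do not use differential forms.

\section{The discriminantal arrangement with arbitrary weights}\label{sec discr}

Let $\operatorname{Im}\tau>0$ and $\Lambda=\tau\Z+\Z$. Throughout the paper
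\[
E=\C/\Lambda,\qquad V=\C^k,\qquad \Gamma=\Lambda^k,\qquad \E=V/\Gamma,\qquad \kappa=2\pi\sqrt{-1}.
\]
We write elements of $\Gamma$ as $\gamma=l\tau+l'$ with $l,l'\in\Z^k$. The preimage in $V$ of a subset $X\subset\E$ is denoted by $\wt X$.

Let $K$ be a field. A character $\rho:\Gamma\to K^\times$ gives a one-dimensional module $K_\rho$ and a local system $\LL_\rho=(V\times K_\rho)/\Gamma$. For $K=\C$, a form with values in $\LL_\rho$ is a form upstairs with \emph{multiplier} $\rho$, that is, $\omega(t+\gamma)=\rho(\gamma)\omega(t)$. The weights $w\in\C^k$ of \cite{LV} correspond to $\rho_w(\gamma)=e^{\kappa(w_1l_1+\dots+w_kl_k)}$.

Take distinct points $z_1,\dots,z_n\in E$, $n\ge1$, and put
\[
M_{k,n}=\{t\in E^k\ |\ t_i\ne z_a \text{ for all } i,a,\ \ t_i\ne t_j\text{ for } i\ne j\}.
\]
Call a nonempty subset $B\subset\{1,\dots,k\}$ \emph{resonant} if $\sum_{i\in B}w_i\in\Z$. Let $(n)_s=n(n+1)\cdots(n+s-1)$ and
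\[
m_d=\sum_{\{B_1,\dots,B_d\}}(n)_{k-|B_1|-\dots-|B_d|}\ \prod_{i=1}^d(|B_i|-1)!\,,
\]
where the sum is over unordered collections of $d$ disjoint resonant subsets. With $S(a,b)$ the number of partitions of an $a$-element set into $b$ blocks, put
\[
Q_d=\sum_{j=0}^dS(d+1,j+1)\,(-q)^{d-j}\,P(M_{j,1};\C).
\]
These polynomials do not depend on $k,n,w$. The first ones are $Q_0=1$ and $Q_1=Q_2=1+q$.

\begin{thm}\label{discr}
For every $w\in\C^k$ we have
\[
P(M_{k,n};\LL_{\rho_w})=\sum_{d=0}^k m_d\,q^{k-d}\,Q_d .
\]
If $d$ is the largest number of disjoint resonant subsets, then the cohomology is nonzero exactly in degrees $k-d,\dots,k$, and it has dimension $m_d$ in degree $k-d$.
\end{thm}

The proof is in Section \ref{end}. For example, let $k=4$, $n=1$ and all $w_i=1/2$. Then $m_0=24$, $m_1=18$, $m_2=3$, and the Poincar\'e polynomial is $3q^2+21q^3+42q^4$.

\section{Regularized forms of transversal hyperplanes}\label{sec trans}

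\subsection{Elliptic planes}
An \emph{elliptic plane} $X\subset\E$ is the image of an affine subspace $x+T_X\subset V$ whose direction $T_X$ is defined over $\Q$. We denote by $r(X)$ its codimension and by $N_X\subset V^*$ the annihilator of $T_X$, and we put $\Gamma_X=\Gamma\cap T_X$. After a choice of origin, $X$ is again a power of $E$.

An elliptic hyperplane $H$ has $\wt H=\{t\,|\,\al(t)\in z+\Lambda\}$, where $z\in\C$ and the linear function $\al$ has coprime integer coefficients. Hyperplanes are \emph{transversal} if their linear functions are independent.

\subsection{The Gaussian mean}
Fix a Euclidean metric on $\R^k$. It induces Hermitian metrics on $V$ and $V^*$. Let $N\subset V^*$ have a basis $\al_1,\dots,\al_r$, and write its points as $u=\sum v_i\al_i$. Let $\nu_N$ be the probability measure on $N$ with density $\pi^{-r}e^{-|u|^2}$.

Consider a germ $g(u)$ such that $v_1\cdots v_r\,g$ is holomorphic at $u=0$. Let $g_0(u)$ be the coefficient of $\varepsilon^0$ in $g(\varepsilon u)$, and define
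\[
\langle g\rangle_N=\int_N g_0\,d\nu_N .
\]
The integral converges, since $1/(v_1\cdots v_r)$ is locally integrable. The definition also applies to sums of such germs for different bases. The mean is a finite linear combination of Taylor coefficients of $v_1\cdots v_r\,g$, so it commutes with derivatives and residues in other variables. If $g$ is holomorphic, then $\langle g\rangle_N=g(0)$.

Let $N_i=\{v_i=0\}\subset N$, and let $\al_i^\perp$ be the component of $\al_i$ orthogonal to $N_i$.

\begin{lem}\label{gauss}
We have the following equality of vectors in $N$:
\[
\langle g\,u\rangle_N=\sum_{i=1}^r\big\langle (v_ig)|_{N_i}\big\rangle_{N_i}\ \al_i^\perp .
\]
\end{lem}

\begin{proof}
We may assume that $g$ is homogeneous of degree $-1$. In orthonormal coordinates $u_a$ we have $u_ae^{-|u|^2}=-\partial e^{-|u|^2}/\partial\bar u_a$. Hence $\langle gu_a\rangle_N$ is the integral of the distribution $\partial g/\partial\bar u_a$ against $\nu_N$. Since $v_i=(u,\al_i^\perp)/|\al_i^\perp|^2$, we have
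\[
\frac{\partial \bar v_i}{\partial \bar u_a}=\frac{(\al_i^\perp)_a}{|\al_i^\perp|^2},\qquad
\frac{\partial g}{\partial \bar v_i}=\pi\delta(v_i)\,(v_ig),\qquad
\pi\delta(v_i)\,d\nu_N=|\al_i^\perp|^2\,d\nu_{N_i}.
\]
The chain rule gives the lemma.
\end{proof}

\subsection{Theta forms}
Let $\theta$ be the odd Jacobi theta function of $\Lambda$. For a unitary character $\psi(l\tau+l')=e^{\kappa(al+bl')}$ of $\Lambda$, $0\le a,b<1$, and small $v\in\C$, put
\[
\sigma_\psi(s,v)=e^{\kappa bs}\,\frac{\theta(a-b\tau+v-s)\,\theta'(0)}{\theta(a-b\tau+v)\,\theta(s)} .
\]
As a function of $s$ it has multiplier $\psi(l\tau+l')e^{\kappa vl}$, simple poles on $\Lambda$, and residue $1$ at $0$. It is holomorphic at $v=0$ if $\psi\ne1$, while
\begin{equation}\label{pole}
\sigma_1(s,v)=-1/v+\theta'(s)/\theta(s)+O(v).
\end{equation}

Let $\chi$ be a unitary character of $\Gamma$. Let $H_i$, $i\in I=(1,\dots,r)$, be transversal hyperplanes with linear functions $\al_i$. Let $X$ be a component of their intersection and $x\in\wt X$. The image of $\al_I=(\al_1,\dots,\al_r):\Gamma\to\Lambda^r$ has finite index $c_I$. Let $S_I$ be the set of characters $\psi=(\psi_1,\dots,\psi_r)$ of $\Lambda^r$ with $\psi\circ\al_I=\chi$. They are unitary. There are $c_I$ of them if $\chi|_{\Gamma_X}=1$, and none otherwise. For small $u=\sum v_i\al_i\in N_X$ put
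\[
\omega_{I,x}(u)=\frac1{c_I}\sum_{\psi\in S_I}\ \bigwedge_{i=1}^r\sigma_{\psi_i}\big(\al_i(t-x),v_i\big)\,d\al_i .
\]
Up to normalization this is the form of \cite[Section 4]{LV}; see also \cite{FRV}. It is pulled back from a meromorphic form of top degree on $V/T_X$, so it is closed. We write $I-i$ for $I$ with $i$ deleted.

\begin{lem}\label{omega}
${}$
\begin{enumerate}
\item[(i)] The form $\omega_{I,x}(u)$ has multiplier $\chi(\gamma)e^{\kappa u(l)}$.
\item[(ii)] Let $\chi|_{\Gamma_X}=1$ and $\al_I(x'-x)\in\Lambda^r$. Near $x'$ we have $\omega_{I,x}(u)=g\bigwedge_i d\log\al_i(t-x')$ with $g$ holomorphic in $t$. Here $g(x')=1$ if $x'=x$, and $g(x')=0$ if $x'\notin\wt X$.
\item[(iii)] We have $(v_i\,\omega_{I,x})|_{v_i=0}=(-1)^i\,\dfrac{c_{I-i}}{c_I}\,d\al_i\wedge\omega_{I-i,x}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the multiplier of $\sigma_\psi$. In (ii), let $\zeta=\al_I(x'-x)$. Then $g(x')$ is $c_I^{-1}\sum_{\psi}\psi(\zeta)$ times an exponential which equals $1$ for $\zeta=0$. The sum vanishes unless $\zeta\in\al_I(\Gamma)$, that is, unless $x'\in\wt X$. Part (iii) follows from \eqref{pole}, since the $\psi\in S_I$ with $\psi_i=1$ form the set $S_{I-i}$.
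\end{proof}

\subsection{Regularization}
Put $y(t)=\operatorname{Im}t/\operatorname{Im}\tau\in\R^k$. Let $\eta$ be a smooth $V$-valued function on a $\Gamma$-invariant open set such that
\begin{equation}\label{eta}
\eta(t+l\tau+l')=\eta(t)+l .
\end{equation}
For instance, one can take $\eta=y$. Define
\[
\phi_{I,x}=\Big\langle e^{-\kappa\,u(\eta(t)-y(x))}\,\omega_{I,x}(u)\Big\rangle_{N_X}.
\]
By Lemma \ref{omega}(i), this form has multiplier $\chi$ in $t$ and multiplier $\chi^{-1}$ in $x$. It does not change when $x$ moves along $T_X$.

\begin{thm}\label{dphi}
Let $\epsilon_i=\dfrac{c_{I-i}}{c_I}\,\al_i^\perp(dt)\wedge\al_i^\perp(d\eta)$. Then
\[
d\phi_{I,x}=-\kappa\sum_{i=1}^r(-1)^{i-1}\phi_{I-i,x}\wedge\epsilon_i .
\]
Let $Y_i$ be the component of $\bigcap_{j\ne i}H_j$ containing $X$. For $\eta=y$, the form $\epsilon_i|_{Y_i}$ represents the class of $X$ in $H^2(Y_i;\C)$.
\end{thm}

\begin{proof}
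If $g$ is the form inside the brackets, then $dg=-\kappa\,u(d\eta)\wedge g$. By Lemmas \ref{gauss} and \ref{omega}(iii),
\[
d\phi_{I,x}=-\kappa\sum_i(-1)^i\,\frac{c_{I-i}}{c_I}\,\al_i^\perp(d\eta)\wedge d\al_i\wedge\phi_{I-i,x}.
\]
The form $\phi_{I-i,x}$ is divisible by $d\al_j$ for all $j\ne i$, so we may replace $d\al_i$ by $\al_i^\perp(dt)$. This proves the formula.

The form $ds\wedge dy(s)$ represents the class of a point of $E$. On $T_{Y_i}$ we have $\al_i^\perp=\al_i$. A fiber of $\al_i:Y_i\to E$ consists of $[\Lambda:\al_i(\Gamma_{Y_i})]=c_I/c_{I-i}$ translates of $X$. This proves the last statement.
\end{proof}

\section{Differential forms of an arbitrary arrangement}\label{sec forms}

\subsection{Edges and Orlik--Solomon spaces}
Let $\CC=\{H_j\}_{j\in J}$ be a finite set of elliptic hyperplanes, $\wt H_j=\{\al_j(t)\in z_j+\Lambda\}$, with complement $M\subset\E$. The \emph{rank} of $\CC$ is the rank of the family $\{\al_j\}$. We call $\CC$ \emph{essential} if its rank is $k$. An \emph{edge} is a connected component of an intersection of hyperplanes, and $\E$ counts as an edge. A \emph{vertex} is an edge of dimension $0$. The edges of codimension one in an edge $Y$ form an arrangement $\CC^Y$ in $Y$. Its complement is the \emph{stratum} $Y^\circ$.

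Near a generic point of an edge $X$, the arrangement is a central arrangement of rank $r(X)$. Let $A_X$ be the top degree part of its Orlik--Solomon algebra over $K$. It is spanned by the monomials $e_I=e_{j_1}\cdots e_{j_{r(X)}}$, where $I$ indexes transversal hyperplanes containing $X$. The space of $X$ in the arrangement $\CC^Y$ is denoted by $A^Y_X$. We use three facts from \cite[Chapter 3]{OT}, valid over any field.
\begin{enumerate}
\item[(A1)] $\dim A_X^Y=(-1)^{r(X)-r(Y)}\mu(Y,X)>0$, where $\mu$ is the M\"obius function of the poset of edges ordered by reverse inclusion. We put $m(X)=\dim A_X$.
\item[(A2)] The formula $\partial e_I=\sum_i(-1)^{i-1}e_{I-j_i}$ defines a differential on $\bigoplus_XA_X$, with components $\partial_Y:A_X\to A_Y$ for $Y\supset X$. If $X\ne\E$, the subcomplex $\bigoplus_{Y\supseteq X}A_Y$ is acyclic.
\item[(A3)] For $H=H_{j_0}\in\CC$ and $\CC'=\CC-\{H\}$ there are exact sequences
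\[
0\to A_X(\CC')\to A_X\xrightarrow{\ \res\ }A^H_X\to0 .
\]
A term is zero if $X$ is not an edge of the corresponding arrangement. The map $\res$ sends $e_{j_0}e_I$ to the monomial of the traces on $H$ of the hyperplanes of $I$. It anticommutes with $\partial$.
\end{enumerate}

\subsection{The finite complex}
In the rest of this section $K=\C$. Any character can be written uniquely as $\rho(\gamma)=\chi(\gamma)e^{\lambda(\gamma)}$, with $\chi$ unitary and $\lambda\in V^*$. Put
\[
\KK^\ell=\KK^\ell(\CC)=\bigoplus_XA_X\otimes H^{\ell-r(X)}(X;\LL_\chi),
\]
\[
D(a\otimes b)=-\kappa\sum_Y\partial_Ya\otimes (\iota_{XY})_*b+(-1)^{r(X)}a\otimes(d\lambda\wedge b),
\]
where $(\iota_{XY})_*$ is the Gysin map of $X\subset Y$. Then $D^2=0$.

The space $H^*(X;\LL_\chi)$ is zero unless $\chi|_{\Gamma_X}=1$. In that case its elements are products $fh$, where $f$ is a locally constant function on $\wt X$ with multiplier $\chi$, and $h$ is a constant form on $T_X$. Write $h$ as a polynomial in the forms $\beta(dt)$ and $\beta(dy)$, $\beta\in T_X^*$. Extend each $\beta$ by zero on the orthogonal complement of $T_X$, and replace $y$ by $\eta$. We obtain a closed form $h^\eta$. Define
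\begin{equation}\label{Phi}
\Phi(e_I\otimes fh)=e^{\lambda(t)}\,f(x)\,\phi_{I,x}\wedge h^\eta,\qquad x\in\wt X .
\end{equation}
This form has multiplier $\rho$ and does not depend on $x$.

If $\CC$ is essential, we can choose $\eta$ meromorphic. Take transversal hyperplanes $H_{j_1},\dots,H_{j_k}$ and define $\eta$ by
\begin{equation}\label{mer}
\al_j(\eta(t))=-\frac1\kappa\,\frac{\theta'}{\theta}\big(\al_j(t)-z_j\big),\qquad j=j_1,\dots,j_k .
\end{equation}
This function is holomorphic on $\wt M$ and satisfies \eqref{eta}.

\begin{thm}\label{forms}
Let $\CC$ be any arrangement and $\rho$ any complex character.
\begin{enumerate}
\item[(i)] For every smooth $\eta$ on $\wt M$ satisfying \eqref{eta}, formula \eqref{Phi} defines a quasi-isomorphism from $\KK$ to the de Rham complex of $M$ with coefficients in $\LL_\rho$.
\item[(ii)] Let $\CC$ be essential and let $\eta$ be given by \eqref{mer}. Then the forms in $\Phi(\KK)$ are holomorphic on $M$ and meromorphic on $\E$. If $Z^\ell$ is a complement to the coboundaries in the cocycles of $\KK^\ell$, then every class in $H^\ell(M;\LL_\rho)$ contains exactly one form of $\Phi(Z^\ell)$.
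\end{enumerate}
\end{thm}

We first prove two lemmas. Call a meromorphic form \emph{logarithmic} if locally it is a sum of products of holomorphic forms and forms $d\log s_j$, where $s_j$ is an affine equation of $H_j$. The following argument is taken from \cite{LV}.

\begin{lem}\label{unique}
Let a flat line bundle on $\E$ be holomorphically nontrivial on each edge of positive dimension. A logarithmic $k$-form with values in this bundle is zero if all its $k$-fold iterated residues are zero.
\end{lem}

\begin{proof}
The case $k=0$ is trivial. The residue along a hyperplane $H$ is logarithmic for $\CC^H$, so it vanishes by induction. Thus the form is holomorphic on $\E$. A holomorphically nontrivial flat line bundle on $\E$ has no nonzero sections.
\end{proof}

\begin{lem}\label{relations}
Let $\chi|_{\Gamma_X}=1$ and $x\in\wt X$. The assignment $e_I\mapsto\phi_{I,x}$ extends to a linear map $\phi_x$ on $A_X$. If $\eta=y$ and $H\in\CC$ contains $X$, then the residue of $\phi_x(a)$ along $x+T_H$ is the form $\phi_x(\res a)$ of the arrangement $\CC^H$, taken with the induced metric.
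\end{lem}

\begin{proof}
The hyperplanes containing $X$ descend to an arrangement in $V/(T_X+\Gamma)\cong E^{r(X)}$. Its edges of positive dimension have directions $T_Y/T_X$ with $Y\supsetneq X$. Let $u\in N_X$ be small and nonzero on all these $T_Y$. The line bundle with multiplier $\chi(\gamma)e^{\kappa u(l)}$ satisfies the assumption of Lemma \ref{unique}, because $u|_{T_Y}$ is a local coordinate on $\operatorname{Pic}^0$ of such an edge.

By Lemma \ref{omega}(ii), the iterated residues of $\omega_{I,x}(u)$ at $x$ are those of $\bigwedge_{j\in I}d\log\al_j(t-x)$. They vanish at the other vertices lying on all $H_j$, $j\in I$. At the remaining vertices the form has fewer than $r(X)$ polar hyperplanes, so they vanish there too. The forms $d\log\al_j(t-x)$ satisfy the Orlik--Solomon relations. By Lemma \ref{unique}, the assignment $e_I\mapsto\omega_{I,x}(u)$ extends to a linear map $a\mapsto\omega_x(a;u)$. In the same way,
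\[
\Res_{x+T_H}\omega_x(a;u)=\omega_x(\res a;u|_{T_H}),
\]
since both sides have the same multiplier and the same iterated residues.

Now multiply by the exponential factor and take means. For $\eta=y$ and $t\in x+T_H$, that factor depends only on $u|_{T_H}$. The map $u\mapsto u|_{T_H}$ is the orthogonal projection along $\al_{j_0}\in N_X$, where $H=H_{j_0}$. It takes the Gaussian measure to the Gaussian measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
By Lemma \ref{relations}, $\Phi$ is well defined. Suppose that $\chi|_{\Gamma_{Y_i}}=1$. By Theorem \ref{dphi} and the projection formula, $(\iota_{XY_i})_*(fh)=fh_i$, where $f$ is extended to $\wt Y_i$ and $h_i^\eta=\epsilon_i\wedge h^\eta$. If $\chi|_{\Gamma_{Y_i}}\ne1$, then both this Gysin map and $\phi_{I-j_i,x}$ vanish. Further, $d\lambda-(d\lambda|_X)^\eta$ is the differential of an element of $N_X$, so its product with $\phi_{I,x}$ is zero. Hence Theorem \ref{dphi} gives $d\Phi=\Phi D$.

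The same calculation holds on $M\times[0,1]$ for the function $(1-s)y+s\eta$, $s\in[0,1]$. So the map induced in cohomology does not depend on $\eta$, and we take $\eta=y$.

We use induction on $k$ and on the number of hyperplanes. Let $\CC$ be empty. If $\rho\ne1$, both complexes are acyclic. If $\rho=1$, then $\Phi$ is the inclusion of the constant forms.

Let $H\in\CC$, and let $M'$ be the complement of $\CC'$. Then $\iota:H^\circ\to M'$ is a closed smooth hypersurface with complement $M$. Denote by $\DD$ the complexes of currents with values in $\LL_\rho$, and consider
\[
\DD(M')\oplus\DD(H^\circ)[-1],\qquad d(a,b)=(da-\kappa\,\iota_*b,\,-db).
\]
The map $(a,b)\mapsto a|_M$ is a quasi-isomorphism from this complex to $\DD(M)$. Indeed, both are global sections of complexes of fine sheaves on $M'$. These agree off $H^\circ$. Near a point of $H^\circ=\{s=0\}$ the cohomology of the first has the basis $(1,0)$, $(d\log s,1)$, which maps to a basis of the cohomology of the second.

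Locally on $M'$, a form $\omega\in\Phi(\KK)$ equals $d\log s\wedge\omega_1+\omega_2$ with smooth $\omega_1,\omega_2$. It defines a current $[\omega]$ with $d[\omega]=[d\omega]+\kappa\,\iota_*[\Res\omega]$. So $\omega\mapsto([\omega],[\Res\omega])$ commutes with the differentials. By (A3) and Lemma \ref{relations} we obtain a morphism of short exact sequences of complexes
\[
\begin{array}{ccccc}
\KK(\CC')&\to&\KK(\CC)&\to&\KK(\CC^H)[-1]\\
\downarrow&&\downarrow&&\downarrow\\
\DD(M')&\to&\DD(M')\oplus\DD(H^\circ)[-1]&\to&\DD(H^\circ)[-1].
\end{array}
\]
The outer vertical maps are quasi-isomorphisms by induction. The five lemma proves (i). Part (ii) follows from (i) and \eqref{Phi}.
\end{proof}

\subsection{Examples}
The bundles $\LL_\rho$ and $\LL_\chi$ are holomorphically isomorphic. Thus $\rho$ is convenient exactly when $\chi$ is nontrivial on every edge of positive dimension. In that case only the vertices contribute to $\KK$, the mean is the value at $u=0$, and Theorem \ref{forms} becomes the main theorem of \cite{LV}.

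Let $k=1$, $\rho=1$ and $M=E-\{z_1,\dots,z_n\}$, with $\eta$ defined by $z_1$. By \eqref{pole}, the space $\Phi(\KK^1)$ is spanned by $dt$, by $d\,\frac{\theta'}{\theta}(t-z_1)$, and by the forms $\big(\frac{\theta'}{\theta}(t-z_a)-\frac{\theta'}{\theta}(t-z_1)\big)dt$. These are the classical differentials of the first, second and third kind.

\section{Cohomology of an arbitrary arrangement}\label{sec main}

\subsection{Statements}
Now $K$ is any field, of characteristic $p\ge0$. An edge $X$ is \emph{resonant} for $\rho:\Gamma\to K^\times$ if $\rho|_{\Gamma_X}=1$. Every vertex is resonant.

Let $\UU$ be a unipotent local system of finite rank on $\E$, for instance the constant system $K$. Since $\Gamma$ is abelian, every local system of finite rank on $\E$ becomes a direct sum of systems $\LL_\rho\otimes\UU$ after an extension of $K$. So the next theorem covers all of them.

\begin{thm}\label{main}
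For an edge $X$ put $Q_X=\sum_{Y\subseteq X}(-q)^{r(Y)-r(X)}P(Y^\circ;\UU)$. Then for every character $\rho$,
\[
P(M;\LL_\rho\otimes\UU)=\sum_{X\ \mathrm{resonant}}m(X)\,q^{r(X)}\,Q_X .
\]
\end{thm}

\begin{cor}\label{range}
Let $\CC$ be essential, and let $d$ be the largest dimension of a resonant edge. Then $H^\ell(M;\LL_\rho)\ne0$ if and only if $k-d\le\ell\le k$. The dimension of $H^{k-d}(M;\LL_\rho)$ is the sum of $m(X)$ over the resonant edges of dimension $d$. In particular, the cohomology is concentrated in degree $k$ if and only if all resonant edges are vertices.
\end{cor}

The subspaces $\ker\al_j$ form a central arrangement in $V$. Its flats are the directions of the edges of $\CC$. For flats $T'\subseteq T$ we use the notation $r(T)$ and $A^T_{T'}$ as above, and we put $E_T=T/(\Gamma\cap T)$. Let $\HH^*_T$ be the cohomology of the complex
\begin{equation}\label{HT}
\bigoplus_{T'\subseteq T}A^T_{T'}\otimes H^{*-r(T')+r(T)}(E_{T'};K),
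\end{equation}
whose differential is $\partial$ tensored with the Gysin maps. It depends only on the central arrangement induced on $T$.

\begin{thm}\label{linear}
Let $p=0$ and $\UU=K$. For every character $\rho$ the integers
\[
b_T=\sum_{X\ \mathrm{resonant},\ T_X\supseteq T}(-1)^{r(T)-r(X)}\,m(X)
\]
are nonnegative, and
\[
H^\ell(M;\LL_\rho)\cong\bigoplus_T\big(\HH_T^{\ell-r(T)}\big)^{\oplus b_T}.
\]
Moreover, $Q_X=\sum_{T\subseteq T_X}(-q)^{r(T)-r(X)}P(\HH_T)$. In particular, $Q_X$ depends only on the central arrangement induced on $T_X$.
\end{thm}

For the proofs we encode the pair $(\CC,\rho)$ in a complex of vector spaces indexed by a poset. We show that this complex is determined by the dimensions of its terms, and that it determines the cohomology.

\subsection{Pure complexes}
Let $\PP$ be a finite poset with a strictly decreasing function $r:\PP\to\Z$. A \emph{$\PP$-complex} is a finite-dimensional chain complex $W=\bigoplus_{\xi\in\PP}W_\xi$ such that $W_\xi$ has degree $r(\xi)$ and $\partial W_\xi\subset W_{>\xi}=\bigoplus_{\xi'>\xi}W_{\xi'}$. Isomorphisms of $\PP$-complexes must respect the summands. We call $W$ \emph{pure} if for each $\xi$ the subcomplex $W_{\ge\xi}$ has homology only in degree $r(\xi)$. The dimension of that homology is then
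\begin{equation}\label{b}
b_\xi(W)=\sum_{\xi'\ge\xi}(-1)^{r(\xi)-r(\xi')}\dim W_{\xi'} .
\end{equation}
The families of numbers $b_\xi(W)$ and $\dim W_\xi$ determine each other. Direct sums of pure complexes are pure. The next lemma is a variant of the uniqueness of minimal resolutions.

\begin{lem}\label{rigid}
If $W,W'$ are pure and $\dim W_\xi=\dim W'_\xi$ for all $\xi$, then $W\cong W'$.
\end{lem}

\begin{proof}
We construct isomorphisms $W_\xi\to W'_\xi$ commuting with $\partial$ by induction on $r(\xi)$. Those already constructed identify $W_{>\xi}$ with $W'_{>\xi}$. By purity, $\partial$ maps both $W_\xi$ and $W'_\xi$ onto the cycles of degree $r(\xi)-1$ of this complex. Two surjections from spaces of equal dimension onto the same space differ by an isomorphism.
\end{proof}

\subsection{The complex of a character}
Put $O=\R$ if $p=0$, and $O=\Z_{(p)}$ if $p>0$. Let $\Gamma'=\Gamma\otimes O\subset V$. For an edge $X$, let $[X]$ be the set of all $\Gamma'$-translates of the affine planes which make up $\wt X$. It is a single $\Gamma'$-orbit.

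Let $\PP$ be the set of these orbits, with $r([X])=r(X)$. We write $\xi\le\xi'$ if a plane of $\xi$ lies in a plane of $\xi'$. Then each plane of $\xi$ lies in exactly one plane of $\xi'$, which gives an equivariant map $\xi\to\xi'$. For $p=0$, the poset $\PP$ is the poset of flats.

For an edge $Y$ and a character $\rho$ define the $\PP$-complex
\[
W(Y,\rho)=\bigoplus_{X\subseteq Y}A^Y_X\otimes H_0(X;\LL_\rho).
\]
The summand of $X$ is placed at $[X]$. The differential is $\partial$ tensored with the maps induced by inclusions. The space $H_0(X;\LL_\rho)$ is the space of coinvariants $(K[\pi_0\wt X]\otimes K_\rho)_\Gamma$. It has dimension $1$ if $X$ is resonant, and is zero otherwise.

Fix $x\in V$. Call an elliptic plane $X$ \emph{visible} if $\wt X$ meets $x+\Gamma'$. A plane containing a visible plane is visible. We note two more properties.

\begin{enumerate}
\item[(V1)] If $Y$ is visible, we may move $x$ by $\Gamma'$ into $\wt Y$. Then a plane $X\subset Y$ is visible in $\E$ if and only if it is visible in the torus $Y$. Indeed, if $x+\gamma'\in\wt Y$, then $\gamma'\in\Gamma+(\Gamma'\cap T_Y)$, and $\Gamma'\cap T_Y=\Gamma_Y\otimes O$.
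\item[(V2)] Let a plane $Y$ and a hyperplane $H$ be visible, with $T_Y\not\subset T_H$. Then some component of $Y\cap H$ is visible. Indeed, let $x\in\wt Y$ and $\wt H=\{\al(t)\in z+\Lambda\}$. Then $z-\al(x)\in\Lambda\otimes O$, and $\al(\Gamma_Y\otimes O)=\Lambda\otimes cO$ for an integer $c\ne0$. The group $O/\Z$ is divisible, so $cO+\Z=O$. Hence $x+\gamma'\in\wt H$ for some $\gamma'\in\Gamma_Y\otimes O$.
\end{enumerate}

\begin{lem}\label{visible}
Let $\BB$ be an arrangement of rank $s$ consisting of visible hyperplanes. The complex $\bigoplus A_X(\BB)\otimes H_0(X;\LL_\rho)$, where $X$ runs over the visible edges of $\BB$, has homology only in degree $s$.
\end{lem}

\begin{proof}
We use induction on $k$ and on the number of hyperplanes. Suppose that $\BB$ has more than $s$ hyperplanes. Choose $H$ so that $\BB-\{H\}$ still has rank $s$. By (V2), the visible hyperplanes of $\BB^H$ form an arrangement of rank $s-1$ in $H$. By (A3) and (V1), our complex has the complex of $\BB-\{H\}$ as a subcomplex, and the quotient is the complex of this arrangement in $H$, shifted up by one. Both have homology only in degree $s$.

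It remains to treat $s$ transversal hyperplanes $H_1,\dots,H_s$. We may assume that $K$ is algebraically closed and, by (V2), that $x$ lies in all $\wt H_i$. For $I\subset\{1,\dots,s\}$ the planes over $\bigcap_{i\in I}H_i$ are $\{\al_I(t-x)=\zeta\}$, $\zeta\in\Lambda^I$. Those over visible edges correspond to
\[
\zeta\in G_I=\Lambda^I\cap\al_I(\Gamma').
\]
So the complex is $\bigoplus_I e_I\otimes(K[G_I]\otimes K_\rho)_\Gamma$. The group $G_I/\al_I(\Gamma)$ is the prime-to-$p$ part of the finite group $\Lambda^I/\al_I(\Gamma)$; for $p=0$ it is the whole group. Write $G$ and $\al$ for $I=\{1,\dots,s\}$. It follows that the projections $G\to G_I$ are onto.

If $\rho$ does not factor through $\al(\Gamma)$, the complex is zero. Suppose that it does. The index of $\al(\Gamma)$ in $G$ is invertible in $K$. So the representation of $G$ induced from $K_\rho$ is the direct sum of the $K_\psi$, where $\psi$ runs over the extensions of $\rho$ to $G$. Hence the complex is the direct sum over $\psi$ of the complexes
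\[
\bigoplus_I e_I\otimes(K[G_I]\otimes K_\psi)_G .
\]
The term of $I$ is $K$ if $\psi$ factors through $G_I$, and is zero otherwise.

The index of $G$ in $\Lambda^s$ is $1$ or a power of $p$. Therefore $\psi$ has a unique extension $(\psi_1,\dots,\psi_s)$ to $\Lambda^s$. Every character of $G_I$ extends to $\Lambda^I$, so by uniqueness $\psi$ factors through $G_I$ exactly when $\psi_i=1$ for all $i\notin I$. Thus the complex of $\psi$ is a tensor product of $s$ complexes in degrees $1,0$. The $i$-th factor is $K\xrightarrow{\sim}K$ if $\psi_i=1$, and $K\to0$ otherwise. Such a product is acyclic or concentrated in degree $s$.
\end{proof}

\begin{lem}\label{pure}
The $\PP$-complex $W(Y,\rho)$ is pure.
\end{lem}

\begin{proof}
Let $\xi=[X_0]$ and $T=T_{X_0}$. If $\xi\not\le[Y]$, then $W(Y,\rho)_{\ge\xi}=0$. Otherwise choose a plane $x+T\in\xi$ lying in $\wt Y$, and define visibility by this $x$. Then $[X]\ge\xi$ means that $X$ is visible and $T_X\supseteq T$.

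Let $\BB$ consist of the visible hyperplanes of $\CC^Y$ whose directions contain $T$. By (V1), $W(Y,\rho)_{\ge\xi}$ is the complex of Lemma \ref{visible} for the arrangement $\BB$ in $Y$, shifted up by $r(Y)$. The hyperplanes of $\CC$ containing $X_0$ are visible, and their directions intersect in $T$. By (V2), $\BB$ has rank $r(\xi)-r(Y)$. Now apply Lemma \ref{visible}.
\end{proof}

\subsection{From the complex to cohomology}
Let $R=K[\Gamma]$, and let $\hat R$ be its completion at the augmentation ideal. This is a power series ring in $2k$ variables, flat over $R$. Let $\gamma\in\Gamma$ act on the fiber $U$ of $\UU$ as $\gamma^{-1}$, so that $\otimes_RU$ computes coinvariants of the tensor product with $U$. Since $\UU$ is unipotent, $U$ is an $\hat R$-module.

We extend $\Gamma\to\hat R^\times$ to $\Gamma'$. For $p>0$ send $\gamma\otimes c$ to $\gamma^c=\sum_i\binom ci(\gamma-1)^i$. For $p=0$ use the same formula after applying to $c$ a fixed $\Q$-linear retraction $\R\to\Q$. Put
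\[
L_\xi=\hat R\otimes_{K[\Gamma']}K[\xi],\qquad \xi\in\PP .
\]
Since $\gamma^c-1$ is divisible by $\gamma-1$, the natural map
\begin{equation}\label{L}
\hat R\otimes_RK[\pi_0\wt X]\to L_{[X]}
\end{equation}
is an isomorphism: both sides are $\hat R/(\gamma-1,\ \gamma\in\Gamma_X)$.

For a $\PP$-complex $W$, the maps $\xi\to\xi'$ make $L(W)=\bigoplus_\xi W_\xi\otimes L_\xi$ a complex of finitely generated $\hat R$-modules. Define
\[
F^\ell(W)=H_{2k-\ell}\big(L(W)\otimes^{\mathbb L}_{\hat R}U\big).
\]
This construction respects isomorphisms and direct sums, and it does not involve $\rho$.

\begin{lem}\label{functor}
We have $F^\ell(W(Y,\rho))\cong H^{\ell-r(Y)}(Y^\circ;\LL_\rho\otimes\UU)$.
\end{lem}

\begin{proof}
Triangulate $\E$ so that all edges are subcomplexes, and lift the triangulation to $V$. We use the Orlik--Solomon resolution, cf.\ \cite{Lo}, in the form of the double complex
\[
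\bigoplus_{X\subseteq Y}A^Y_X\otimes C_*(\wt X)\otimes K_\rho ,
\]
with $A^Y_X$ in degree $r(X)$. By (A2), the $\partial$-complex of a simplex of $\wt Y$ is acyclic if the simplex lies over $Y-Y^\circ$. Otherwise it is $K$ in degree $r(Y)$. So the total complex is quasi-isomorphic to the complex of free $R$-modules $C_*(\wt Y,\wt Y-\wt{Y^\circ})\otimes K_\rho$, shifted up by $r(Y)$. The components of $\wt X$ are contractible, so it is also quasi-isomorphic to
\[
C=\bigoplus_{X\subseteq Y}A^Y_X\otimes K[\pi_0\wt X]\otimes K_\rho .
\]
By Poincar\'e--Lefschetz duality,
\[
H_{2k-\ell}(C\otimes^{\mathbb L}_RU)\cong H_{2k-\ell-r(Y)}(Y,Y-Y^\circ;\LL_\rho\otimes\UU)\cong H^{\ell-r(Y)}(Y^\circ;\LL_\rho\otimes\UU).
\]

By flatness it remains to show that $\hat R\otimes_RC\cong L(W(Y,\rho))$. Consider
\[
K[\pi_0\wt X]\otimes K_\rho\to K[\pi_0\wt X]\otimes H_0(X;\LL_\rho),\qquad Z\otimes c\mapsto Z\otimes[Z\otimes c],
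\]
where $\Gamma$ acts trivially on $H_0$. These maps are equivariant and commute with inclusions of edges. If $X$ is resonant, the map is an isomorphism. If not, its target is zero, and its source is killed by $\gamma-\rho(\gamma)$ for some $\gamma\in\Gamma_X$ with $\rho(\gamma)\ne1$. This element is a unit of $\hat R$. So all the maps become isomorphisms over $\hat R$, and \eqref{L} finishes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
For an edge $Y$ put
\[
\beta_Y=\sum_{X\supseteq Y,\ X\ \mathrm{resonant}}(-1)^{r(Y)-r(X)}\,m(X).
\]
By (A1) and M\"obius inversion, $\sum_{Y\supseteq Z}\beta_Y\dim A^Y_Z$ equals $m(Z)$ if the edge $Z$ is resonant, and equals $0$ otherwise. Hence the two $\PP$-complexes
\[
W(\E,\rho)\oplus\bigoplus_{\beta_Y<0}W(Y,1)^{\oplus(-\beta_Y)}
\qquad\text{and}\qquad
\bigoplus_{\beta_Y>0}W(Y,1)^{\oplus\beta_Y}
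\]
have terms of equal dimensions. They are isomorphic by Lemmas \ref{pure} and \ref{rigid}. Applying $F$ and Lemma \ref{functor}, we get
\[
P(M;\LL_\rho\otimes\UU)=\sum_Y\beta_Y\,q^{r(Y)}\,P(Y^\circ;\UU).
\]
Substitute the definition of $\beta_Y$ and change the order of summation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
Take $\UU=K$. Each $Q_X$ has constant term $1$, which gives the lowest nonzero group and its dimension. The complement of an essential arrangement is Stein and has the homotopy type of a complex of dimension $k$ \cite[Section 6.1]{DSY1}. So there is no cohomology above degree $k$.

That there are no gaps is known from \cite{DSY2}; here is the argument in our terms. The complex $L=L(W(\E,\rho))$ lives in degrees at most $k$. If $H_i(L)$ is its lowest nonzero homology, then $H^{2k-i}(M;\LL_\rho)\cong H_i(L)\otimes_{\hat R}K\ne0$ by Nakayama's lemma. Hence $i=k$, and $H^{k-j}(M;\LL_\rho)\cong\operatorname{Tor}^{\hat R}_j(H_k(L),K)$. The dimensions of these groups are the ranks in a minimal free resolution, and such a resolution has no gaps.
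\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Here $\PP$ is the poset of flats. For a flat $T$ consider the $\PP$-complex $I_T=\bigoplus_{T'\subseteq T}A^T_{T'}$. By (A2) it is pure, $b_T(I_T)=1$, and $b_{T'}(I_T)=0$ for $T'\ne T$. By Lemma \ref{rigid}, every pure complex satisfies
\begin{equation}\label{sum}
W\cong\bigoplus_TI_T^{\oplus b_T(W)} .
\end{equation}
By \eqref{b} we have $b_T=b_T(W(\E,\rho))\ge0$.

Use the plane $T$ itself as the generator of $L_T$. Then $L_T=\hat R/(\log\gamma,\ \gamma\in\Gamma\cap T)$, and the maps $L_{T'}\to L_T$ are the quotient maps. The Koszul complexes $\hat R\otimes\bigwedge^*((\Gamma\cap T)\otimes K)$ are free resolutions of the $L_T$, compatible with inclusions of flats. After tensoring with $K$ they become the spaces $H_*(E_T;K)$ with zero differential. So $F(I_T)$ is the homology of $\bigoplus A^T_{T'}\otimes H_*(E_{T'};K)$. Poincar\'e duality turns this complex into \eqref{HT}, and $F^\ell(I_T)\cong\HH_T^{\ell-r(T)}$. With \eqref{sum} and Lemma \ref{functor} this proves the decomposition.

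By \eqref{b} and \eqref{sum}, the Poincar\'e polynomial of $F(W)$ for pure $W$ is a linear function of the vector $(\dim W_T)_T$. By (A1), each of the formal sums
\[
\sum_{Y\subseteq X}(-1)^{r(Y)-r(X)}W(Y,1),\qquad \sum_{T\subseteq T_X}(-1)^{r(T)-r(X)}I_T
\]
has dimension $1$ at $T_X$ and $0$ at the other flats. Equating the values of the linear function gives the formula for $Q_X$.
\end{proof}

\subsection{Edges of small dimension}
Let $\CC$ be essential, $p=0$ and $\UU=K$. Then $Q_X=1$ for a vertex, and $Q_X=1+q$ if $\dim X=1$.

Let $\dim X=2$, and suppose that the hyperplanes of $\CC^X$ have $n\ge2$ different directions. The complex \eqref{HT} is the sum of $H^0(E^2)$, of $H^1(E^2)$, and of
\[
K^n\to H^2(E^2),\qquad K^{2n}\to H^3(E^2),\qquad K^{n-1}\to K^n\to H^4(E^2).
\]
The first map has rank $\min(n,3)$, the rank of the squares of $n$ nonproportional binary linear forms. The second is onto, and the third complex is acyclic. Hence $Q_X=(1+q)^2$ for $n=2$, and $Q_X=1+q$ for $n\ge3$.

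Thus \eqref{intro} is a closed combinatorial formula whenever all resonant edges have dimension at most $2$. This includes all nontrivial characters for $k\le3$.

\subsection{Monodromy around the hyperplanes}\label{ramified}
For a local system defined only on $M$, one could call an edge $X$ resonant if the system is trivial on the part of $M$ lying in a generic translate of $X$. With this definition Corollary \ref{range} is false.

Take the six hyperplanes $t_1=0$, $t_1=1/2$, $t_2=0$, $t_2=1/2$, $t_1=\pm t_2$ in $E^2$. The function
\[
f=\frac{\wp(t_1)-\wp(1/2)}{\wp(t_2)-\wp(1/2)}
\]
is a dominant morphism $M\to\C-\{0,1\}$, and each of the six hyperplanes lies over $0$, $1$ or $\infty$. Let $\mathcal F$ be a generic complex local system of rank one on $\C-\{0,1\}$. Then $f^*\mathcal F$ has nontrivial monodromy around all six hyperplanes, so only the vertices are resonant. But $H^1(\C-\{0,1\};\mathcal F)\ne0$. This group injects into $H^1(M;f^*\mathcal F)$, because the image of $\pi_1(M)$ has finite index.

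\subsection{Proof of Theorem \ref{discr}}\label{end}
An edge $X$ of dimension $d$ of the discriminantal arrangement is given by disjoint nonempty subsets $B_1,\dots,B_d$ and a map from the remaining $s$ indices to $\{1,\dots,n\}$. The coordinates in each $B_i$ are equal to each other, and each remaining coordinate equals the corresponding $z_a$. The edge is resonant exactly when all $B_i$ are resonant.

If $s_a$ coordinates equal $z_a$, then $m(X)=\prod_i(|B_i|-1)!\,\prod_as_a!$. The sum of $\prod_as_a!$ over all maps is $(n)_s$. So $m_d$ is the sum of $m(X)$ over the resonant edges of dimension $d$.

The central arrangement induced on $T_X\cong\C^d$ consists of the hyperplanes $t_i=0$ and $t_i=t_j$. By Theorem \ref{linear}, we may compute $Q_X$ from the arrangement with $k=d$ and $n=1$. That arrangement has $S(d+1,j+1)$ strata of dimension $j$, each isomorphic to $M_{j,1}$. Hence $Q_X=Q_d$, and Theorem \ref{discr} follows from Theorem \ref{main} and Corollary \ref{range}. \qed

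\end{document}
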